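\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\nablabar}{\overline{\nabla}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\smallskip\noindent\emph{Proof of Step #1.}}

\title[Stable solitons in warped products]{A short proof of the rigidity of stable mean curvature flow solitons in warped products}
\author{Claude}
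\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colombo, Mari and Rigoli on complete stable mean curvature flow solitons with weighted square integrable umbilicity tensor in warped products of constant curvature. The umbilicity tensor divided by a positive supersolution of the Jacobi equation is parallel, and the classification is read off from this fact. Kato's inequality and its equality case play no role.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hypersurface whose mean curvature flow follows the trajectories of an ambient vector field satisfies an elliptic equation. Al\'ias, de Lira and Rigoli \cite{AdeLR} took this equation as a definition.

\begin{definition}
An isometric immersion $\psi:M^m\to\Mbar^{m+1}$ with normalized mean curvature vector $\mathbf H$ is a \emph{mean curvature flow soliton} for the vector field $X$, with soliton constant $c\in\RR$, when $m\mathbf H=cX^\perp$.
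\end{definition}

Our ambient space is a warped product $\Mbar=I\times_h\PP$ over an open interval $I$, with metric $\di t^2+h(t)^2\langle\,,\rangle_\PP$, and
\[
X=h(t)\partial_t=\nablabar\bar\eta,\qquad \bar\eta=\int_{t_0}^t h,\qquad \eta=\bar\eta\circ\psi .
\]
Let $\nu$ be a local unit normal and $A=-\nablabar\nu$ the shape operator. Set $H=\trace A$, so that $m\mathbf H=H\nu$, and let $\Phi=A-\frac Hm\Id$ be the umbilicity tensor. When $\Mbar$ has constant sectional curvature $\bar\kappa$ we abbreviate
\[
f=c\eta,\qquad \rho=ch'(t\circ\psi),\qquad q=m\bar\kappa-\rho .
\]
Solitons are the critical points of the weighted volume $\int e^f$, and their stability operator is
\[
L=\Delta_{-f}+|A|^2+q,\qquad\text{where}\quad \Delta_{-f}=\Delta+\nabla_{\nabla f}.
\]
As in \cite{CMR}, the soliton is called \emph{stable} if $L$ is non-negative, in the sense that
\begin{equation}\label{stable}
\int_M(|A|^2+q)\varphi^2e^f\le\int_M|\nabla\varphi|^2e^f
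\end{equation}
for all compactly supported Lipschitz functions $\varphi$. This note is devoted to the following result of Colombo, Mari and Rigoli \cite[Thm.~3.4]{CMR}. Its detailed form, which is the one we prove, is Theorem \ref{main} below.

\begin{introtheorem}\label{intro}
Let $\Mbar=I\times_h\PP$ be complete, of constant sectional curvature $\bar\kappa$. Let $\psi:M^m\to\Mbar^{m+1}$ be a connected, complete, stable soliton for $h(t)\partial_t$ with constant $c$, such that
\[
ch'(t\circ\psi)\le m\bar\kappa\qquad\text{and}\qquad|\Phi|\in L^2(M,e^{c\eta}).
\]
Then either $\psi$ is totally geodesic, or $M$ and $\Mbar$ are flat, the volume growth of $M$ is linear, and $\psi$ is covered by a grim reaper cylinder in $\RR^{m+1}$.
\end{introtheorem}

\begin{remark}
For translators in $\RR^{m+1}$, Impera and Rimoldi \cite{IR} had treated the case $|A|\in L^2(M,e^f)$, and the case where $|\Phi|\in L^2(M,e^f)$ and $H$ does not change sign. Related characterizations of the grim reaper cylinder are in \cite{MSS,TZ}. We know of no proof of Theorem \ref{intro} other than the one in \cite{CMR}.
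\end{remark}

The argument in \cite{CMR} applies a comparison theorem to $|\Phi|^2$ and obtains equality in Kato's inequality. It then classifies the Codazzi tensors whose traceless part realizes this equality \cite[Lemma~3.3]{CMR}, globalizes the resulting local splitting, and invokes Hartman's cylinder theorem. Tilted grim reapers are excluded, and the quotient is described, by studying how families of geodesics project under the coverings of both $M$ and $\Mbar$.

We replace these steps with three short observations.
\begin{itemize}
\item[(a)] If $v>0$ and $Lv\le0$, one integration by parts shows that $\Phi/v$ is parallel on all of $M$.
\item[(b)] A parallel tensor commutes with the curvature. If $\Phi\not\equiv0$, this gives $A=H\Pi$ for a parallel projection $\Pi$ of rank one.
\item[(c)] The field $\nabla f-\Pi\nabla f$, which measures the tilt, is parallel on $M$ itself. Its flow rescales the finite measure $|\Phi|^2e^f$, so the field vanishes.
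\end{itemize}
After that, the immersion is found by solving $\theta'=k\cos\theta$.

The devices behind (a) and (b) are known. The scalar version of (a) is standard, see for instance \cite[Lemma~1]{TZ}. For mean convex self-shrinkers, Colding, Ilmanen and Minicozzi \cite{CIM} use the quotient rule and a cut-off to show that $A/H$ is almost parallel, and deduce that planes spanned by eigenvectors with distinct eigenvalues are almost flat. We use $\Phi/v$ in place of $A/H$. The resulting relation between principal curvatures is the one that governs semi-parallel hypersurfaces \cite{De}. From \cite{CMR} we keep the starting point, namely stability coupled with a Simons formula. We also keep the spectral obstruction in the umbilical case, the idea that a tilt is incompatible with integrability, and the positive Jacobi field on the grim reaper.

\bigskip

\noindent\textbf{Notation and agreements.} Manifolds are connected and have no boundary. We do not assume that $\psi$ is two-sided: $A$, $H$ and $\Phi$ change sign with $\nu$, but everything we integrate is quadratic in them. On tensors, $\Delta$ is the rough Laplacian, and Hessians $\nabla^2$ are regarded as endomorphisms. We write $B_r$ for the geodesic balls about a fixed point of $M$, and $\varphi_r:M\to[0,1]$ for a Lipschitz function equal to $1$ on $B_r$ and to $0$ off $B_{2r}$, with $|\nabla\varphi_r|\le1/r$.

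\section{Stability and a parallel tensor}

In this section $\psi$ is a soliton in a warped product of constant curvature $\bar\kappa$, so that $\nablabar X=h'\,\Id$ and $h''=-\bar\kappa h$. We use the Gauss and Codazzi equations, the trace $\diver A=\nabla H$ of the latter, and Simons' identity
\begin{equation}\label{simons}
\Delta A=\nabla^2H+HA^2-|A|^2A+m\bar\kappa\,\Phi,
\end{equation}
which holds on any hypersurface of a space of constant curvature $\bar\kappa$ (see \cite{Si,CY}). The following formulas are standard, cf.\ \cite{AdeLR}; we include their derivation.

\begin{proposition}
On $M$ we have
\begin{gather}
\nabla^2f=\rho\,\Id+HA,\qquad \nabla H=-A\nabla f,\qquad \nabla\rho=-\bar\kappa\nabla f,\label{first}\\
L\Phi=2q\,\Phi,\qquad LH=(q-\rho)H.\label{second}
\end{gather}
\end{proposition}

\begin{proof}
The soliton equation reads $cX=\nabla f+H\nu$. Differentiating along a tangent vector $Y$,
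\[
\rho Y=\big(\nabla_Y\nabla f-HAY\big)+\big(\langle AY,\nabla f\rangle+Y(H)\big)\nu .
\]
This gives the first two identities in \eqref{first}, and the third follows from $h''=-\bar\kappa h$. Differentiating the second and using the Codazzi equation,
\[
\nabla^2H=-\nabla_{\nabla f}A-\rho A-HA^2 .
\]
Hence \eqref{simons} becomes $LA=(q-\rho)A+m\bar\kappa\,\Phi$. Its traceless part and its trace are \eqref{second}.
\end{proof}

We recall a result of Fischer-Colbrie and Schoen \cite[Thm.~1]{FCS}: on a complete noncompact manifold, an operator $\Delta+a$ with $a$ smooth is non-negative if and only if it annihilates a positive function. It applies to $L$, because $e^{f/2}Le^{-f/2}$ has this form. Thus a complete stable soliton carries a smooth function $v$ with
\begin{equation}\label{v}
v>0,\qquad Lv\le0 ;
\end{equation}
if $M$ is compact, take the first eigenfunction.

\begin{lemma}\label{parallel}
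Suppose that $M$ is complete, $q\ge0$, $|\Phi|\in L^2(M,e^f)$, and $v$ satisfies \eqref{v}. Then $T=\Phi/v$ is parallel, and $q\equiv0$ unless $\Phi\equiv0$.
\end{lemma}

\begin{proof}
By the product rule, $L(vT)=(Lv)T+v^{-1}e^{-f}\diver(v^2e^f\nabla T)$, where the divergence acts on the index of differentiation. So \eqref{second} gives
\[
\diver(v^2e^f\nabla T)=w\,v^2e^f\,T,\qquad w=2q-\frac{Lv}{v}\ge 2q\ge0 .
\]
Pairing with $\varphi_r^2T$ and integrating by parts,
\[
\int_M\Big(|\nabla(\varphi_rT)|^2+w\varphi_r^2|T|^2\Big)v^2e^f
=\int_M|\nabla\varphi_r|^2|T|^2v^2e^f\le\frac1{r^2}\int_M|\Phi|^2e^f .
\]
Letting $r\to\infty$ we get $\nabla T=0$ and $q|T|^2=0$. Since $|T|$ is then constant, the lemma follows.
\end{proof}

\section{Rigidity}

We now state and prove the detailed form of Theorem \ref{intro}. As in the remark following \cite[Thm.~3.4]{CMR}, we allow the completeness of $\Mbar$ to be replaced by the weaker condition
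\begin{equation}\label{complete}
\PP\text{ is complete, and $h\to0$ at each finite endpoint of $I$.}
\end{equation}

\begin{theorem}\label{main}
Let $\Mbar^{m+1}=I\times_h\PP$ have constant sectional curvature $\bar\kappa$ and satisfy \eqref{complete}. Let $\psi:M^m\to\Mbar$ be a connected, complete, stable soliton for $X=h(t)\partial_t$ with constant $c$, such that $ch'(t\circ\psi)\le m\bar\kappa$ and $|\Phi|\in L^2(M,e^{c\eta})$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\psi$ is totally geodesic and, if $c\ne0$, the flow of $X$ preserves $\psi(M)$.
\item[(ii)] $I=\RR$, $h$ is a constant $h_0$, $k=ch_0\neq0$, and $\Mbar=\RR\times F$ with $F$ complete and flat. The manifold $M$ is flat. For suitable Riemannian coverings $\pi_M:\RR^m\to M$ and $\pi_F:\RR^m\to F$, and up to a translation in $t$, the immersion $\psi$ lifts to
\[
\hat\psi:\RR\times\RR^{m-1}\to\RR\times\RR^m,\qquad \hat\psi(s,y)=(\sigma_1(s),\sigma_2(s),y),
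\]
where $\sigma=(\sigma_1,\sigma_2)$ parametrizes by arclength the grim reaper
\begin{equation}\label{reaper}
\sigma_1=-\frac1k\log\cos(k\sigma_2),\qquad|\sigma_2|<\frac{\pi}{2|k|}.
\end{equation}
There is a Riemannian submersion $\pi_\Omega:M\to\Omega$ onto a compact flat manifold, whose fibers are the noncompact geodesics $\pi_M(\RR\times\{y\})$. The map $\psi$ sends them to the curves $(\mathrm{id}_\RR\times\pi_F)(\sigma(\RR)\times\{y\})$. The volume growth of $M$ is linear.
\end{itemize}
Every soliton as in {\rm(ii)} is stable. A soliton as in {\rm(i)} is stable exactly when $\Delta_{-c\eta}+m\bar\kappa-ch'$ is non-negative.
\end{theorem}

\begin{proof}
By hypothesis $q\ge0$. Fix $v$ as in \eqref{v} and let $T=\Phi/v$. We first assume $m\ge2$, as the proof in \cite{CMR} implicitly does, and return to curves in Step 6.

\step{1}{if $\Phi\equiv0$, then (i) holds.}
From $\nabla H=\diver A=\frac1m\nabla H$ we see that $|H|$ is constant. Suppose $H\ne0$. By \eqref{first}, $f$ is constant and $\rho=-H^2/m$. Thus $M$ has sectional curvature $\bar\kappa+H^2/m^2=q/m\ge0$. Testing \eqref{stable} with $\varphi_r$ and using the Bishop--Gromov inequality,
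\[
\frac{H^2}{m}\vol B_r\le r^{-2}\vol B_{2r}\le2^mr^{-2}\vol B_r ,
\]
which fails for large $r$. Hence $A\equiv0$. If $c\ne0$, then $X^\perp=0$, so $\partial_t$ restricts to a unit vector field on the complete manifold $M$. Its integral curves are defined for all times, and therefore $\psi(M)$ is a union of full lines $\RR\times\{p\}$.

\medskip

In Steps 2 to 5 we assume $\Phi\not\equiv0$. By Lemma \ref{parallel}, $\Phi$ vanishes nowhere and $\rho\equiv m\bar\kappa$.

\step{2}{$\bar\kappa=\rho=0$ and $A=H\Pi$, where $H$ is nowhere zero and $\Pi$ is a parallel orthogonal projection of rank one.}
If $\bar\kappa\ne0$, then \eqref{first} gives $\nabla f=0$ and then $HA=-m\bar\kappa\,\Id$, contradicting $\Phi\ne0$. So $\bar\kappa=\rho=0$.

The curvature endomorphisms $R(Y,Y')$ of $M$ commute with the parallel tensor $T$, hence with $A=vT+\frac Hm\Id$. In an orthonormal basis with $Ae_i=\lambda_ie_i$, the Gauss equation gives
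\[
0=\big\langle[R(e_i,e_j),A]e_j,e_i\big\rangle=(\lambda_j-\lambda_i)\lambda_i\lambda_j .
\]
So at each point the nonzero principal curvatures have a common value $\lambda$. As $\Phi\neq0$, this means that $A=\lambda\Pi$ for an orthogonal projection $\Pi$ of rank $\ell$, with $0<\ell<m$. In particular $H=\ell\lambda\ne0$, and we choose $\nu$ globally so that $H>0$. Then $\lambda=|A|^2/H$ and $\Pi$ are smooth, and $\ell$ is constant. Taking norms in
\[
\lambda\Big(\Pi-\frac\ell m\Id\Big)=vT
\]
shows that $\lambda/v$ is constant, and the same identity then shows that $\Pi$ is parallel. Now $\diver A=\nabla H$ reads
\[
\Pi\nabla\lambda=\ell\,\nabla\lambda .
\]
Since $\Delta_{-f}v\le-|A|^2v<0$, neither $v$ nor $\lambda$ is constant. Hence $\ell$ is an eigenvalue of a projection, and so $\ell=1$.

\step{3}{$\nabla f=\Pi\nabla f$.}
Let $Z=(\Id-\Pi)\nabla f$. By \eqref{first} and Step 2, $\nabla^2f=H^2\Pi$ and $\nabla H=-H\Pi\nabla f$. Therefore
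\[
\nabla Z=0,\qquad Z(H)=0,\qquad Z(f)=|Z|^2=\text{const}.
\]
The time-one flow of $Z$ is thus an isometry of $M$ that preserves $H$ and increases $f$ by $|Z|^2$. Changing variables,
\[
\int_MH^2e^f=e^{|Z|^2}\int_MH^2e^f .
\]
The integral is positive, and it is finite because $|\Phi|^2=\frac{m-1}mH^2$. Hence $Z=0$.

\step{4}{$\Mbar$ and $\hat\psi$ are as described in (ii).}
Since $H\ne0$ we have $c\ne0$. So $\rho=0$ says that $h'$ vanishes somewhere, and $h''=-\bar\kappa h=0$ gives $h\equiv h_0$. By \eqref{complete}, $\Mbar=\RR\times F$ with $F$ complete and flat. Moreover $f=k\,(t\circ\psi)+\text{const}$.

As $A$ has rank one, $M$ is flat by the Gauss equation. On its universal covering choose Euclidean coordinates $(s,y)\in\RR\times\RR^{m-1}$ in which the parallel projection $\Pi$ has image $\RR\partial_s$. Let $\hat\psi:\RR^m\to\RR\times\RR^m$ be a lift of $\psi$. Its second derivatives are $\partial_i\partial_j\hat\psi=\langle A\partial_i,\partial_j\rangle\nu$, so all of them vanish except $\partial_s^2\hat\psi$. The vectors $\partial_{y_j}\hat\psi$ are therefore constant. They are orthonormal and orthogonal to $\partial_s\hat\psi$, and by Step 3 they are orthogonal to $\partial_t$. After an isometry of the factor $\RR^m$ we thus have $\hat\psi(s,y)=(\sigma(s),y)$ for a unit speed plane curve $\sigma$.

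Write $\sigma'=(\sin\theta,\cos\theta)$. With respect to the normal $(\cos\theta,-\sin\theta)$, the soliton equation is
\[
\theta'=k\cos\theta .
\]
Here $|\theta'|=H>0$, so after a reflection in the coordinate $\sigma_2$ we may assume $|\theta|<\pi/2$. Solving, and shifting the origin of $s$, we find $\sin\theta=\tanh ks$ and $\cos\theta=1/\cosh ks$. Up to a translation,
\[
\sigma_1=\frac1k\log\cosh ks=-\frac1k\log\cos\theta,\qquad\sigma_2=\frac\theta k,
\]
which is \eqref{reaper}.

\step{5}{$M$ fibers over a compact flat manifold as in (ii), and has linear volume growth.}
The deck group $\Gamma$ of $\pi_M$ preserves the height $t\circ\psi\circ\pi_M=\frac1k\log\cosh ks$, hence it preserves $|s|$. Its elements are Euclidean isometries, so they have the form $(s,y)\mapsto(\pm s,g(y))$. The action of $\Gamma$ on the invariant hyperplane $\{s=0\}=\RR^{m-1}$ is free and properly discontinuous. Thus $\Omega=\RR^{m-1}/\Gamma$ is a complete flat manifold, and $(s,y)\mapsto y$ induces a map $\pi_\Omega:M\to\Omega$. Over a small ball $U\subset\Omega$ this map is isometric to the projection $\RR\times U\to U$. So it is a Riemannian submersion with the stated fibers, and their images under $\psi$ are given by Step 4.

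The lift of $H^2e^f$ depends only on $s$, so Fubini's theorem gives
\[
\vol(\Omega)\int_\RR H^2e^f\,\di s=\int_MH^2e^f<\infty .
\]
A Dirichlet domain for $\Omega$ in $\RR^{m-1}$ is then a convex set with nonempty interior and finite volume. It is therefore bounded, and $\Omega$ is compact. Finally, the subset $\{|s|<r\}$ of $M$ has volume $2r\vol(\Omega)$. For balls centered on $\{s=0\}$, it contains $B_r$ and is contained in $B_{r+\diam\Omega}$. Hence the volume growth is linear.

\step{6}{the alternative also holds for $m=1$.}
By \eqref{first} and $\nabla(c^2h^2)=2\rho\nabla f$, there are constants $a,b$ such that, on $M$,
\[
a-\bar\kappa f=\rho\le\bar\kappa,\qquad b+2af-\bar\kappa f^2=c^2h^2\ge0 .
\]
The first inequality bounds $f$ from above if $\bar\kappa<0$. The second does so if $\bar\kappa>0$, or if $\bar\kappa=0>a$. In these cases $\int_M|\nabla\varphi_r|^2e^f=O(1/r)$, and \eqref{stable} gives $A\equiv0$. In the remaining case $\bar\kappa=\rho=0$, and $|H|e^f$ is constant by \eqref{first}. So either $A\equiv0$, and (i) follows as in Step 1, or the conclusions of Steps 2 and 3 hold with $\Pi=\Id$. Then Step 4 and the first paragraph of Step 5 give (ii), with $M=\RR$ and $\Omega$ a point.

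\medskip

It remains to check the two assertions on stability. On a soliton as in (ii), $q=\rho=0$ and $H$ never vanishes. By \eqref{second}, $|H|$ is a positive solution of $L|H|=0$, so the soliton is stable. On a soliton as in (i), $A=0$ and so $L=\Delta_{-c\eta}+m\bar\kappa-ch'$.
\end{proof}

\begin{remark}
If $\Mbar$ is complete, the hypotheses force $\bar\kappa=0$ and $h$ constant in case (i) as well. Indeed $I=\RR$, and if $\bar\kappa\ge0$ the positive function $h$ is concave, hence constant. If $\bar\kappa<0$, then $c\ne0$ and $\psi(M)$ contains a line $\RR\times\{p\}$. Thus $ch'\le m\bar\kappa<0$ on all of $\RR$, which is incompatible with $h>0$.
\end{remark}

\end{document}
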